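\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tX}{\widetilde X}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{A group with undecidable word problem\\ and a CAT(0) asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely presented group with undecidable word problem that acts geometrically on a piecewise Euclidean 2-complex having a CAT(0) asymptotic cone. On arbitrarily long intervals, the isoperimetric function of this complex is at most $(1+o(1))r^2/4\pi$.
\end{abstract}

\section{Introduction}

The \emph{Dehn function} $f(n)$ of a finitely presented group is the number of relators needed to fill the null-homotopic words of length at most $n$. It has a recursive upper bound exactly when the word problem is decidable. For a geodesic space $Z$, the analogous function $\delta_Z(r)$ is the supremum, over Lipschitz loops of length at most $r$, of the infimal area of a Lipschitz disc bounded by the loop. An \emph{asymptotic cone} of $Z$ is an ultralimit of the spaces obtained by dividing the metric by numbers $s_i\to\infty$.

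Negative curvature passes from one sequence of scales to all scales. A finitely presented group is hyperbolic if its Dehn function is at most a sufficiently small multiple of $n^2$ on a sufficiently long interval \cite{G1}, or if one of its asymptotic cones is a tree \cite{KK}. In terms of $\delta_Z$, any constant below the Euclidean value $1/4\pi$ is small enough; see \cite{W1}, \cite{LWY}, \cite{SW}.

For a quadratic bound with an unspecified constant there is no such principle. Ol'shanskii \cite{O1} found a non-quadratic Dehn function that is quadratic on arbitrarily long intervals. His group has both a simply connected and a non-simply connected cone \cite{OS}. Later he obtained these properties for a group with undecidable word problem \cite{O2}.

Between these results lies nonpositive curvature, which corresponds to the constant $1/4\pi$ itself \cite{LW}, \cite{W2}. Suppose that a finitely presented group acts geometrically on $Z$. If all cones of $Z$ are CAT(0), then the word problem is decidable \cite{Ka}. The Cartan--Hadamard theorem, and its mesoscopic version in negative curvature \cite{DG}, suggest that one CAT(0) cone might suffice. We show that it does not.

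\begin{theorem}\label{main}
For every recursive function $\Phi\colon\mathbb N\to\mathbb N$ there is a finite piecewise Euclidean $2$-complex whose fundamental group $G$ and universal cover $Z$ have the following properties:

(1) the word problem of $G$ is undecidable;

(2) there are a constant $c_1$ and a sequence $d_i\to\infty$ such that
$$\delta_Z(r)\le \frac{r^2}{4\pi}+c_1r^{35/18}\qquad\text{for all }r\in\bigcup_i\,[d_i,\Phi(d_i)];$$

(3) the Dehn function of $G$ is at most $c_2n^2$ on the same intervals, for some constant $c_2$;

(4) $Z$ has a CAT(0) asymptotic cone.
\end{theorem}

Thus $1/4\pi$ is the exact threshold. A smaller leading constant on arbitrarily long intervals forces a linear Dehn function, while the leading constant $1/4\pi$ does not force even a recursive one. The group $G$ has a cone bi-Lipschitz equivalent to a CAT(0) space, and by (1) and \cite{G2} it also has a cone that is not simply connected. Properties (1) and (3) give a new proof of the main theorem of \cite{O2}, without $S$-machines.

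The idea is that the double of a very large round disc is a sphere that looks flat at all smaller scales. We build a finite nonpositively curved complex $X$ containing such discs, of a sparse set of sizes, with their boundaries in a subgraph called the rim. The group $G$ is the fundamental group of the double of $X$ along the rim. A path in the rim is a zigzag made of edges of two slopes. Its mean direction depends on the frequencies of these slopes, and a binary counter changes the frequencies very slowly. Each disc has a hole next to the rim. The size of the disc is not recursively bounded by that of the hole, and this yields (1).

The difficulty is that a finite complex also contains many unintended configurations. At the chosen scales none of them may have a visible convex corner, and small errors must not add up over many parallel copies of the rim. In Sections 2 and 3 we construct a tiling that controls the zigzags. In Section 4 we define $X$ and describe a convex hull of each lift of the rim. Section 5 shows that these lifts are almost convex and diverge from each other linearly. Areas are estimated in Section 6.

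Several ingredients come from elsewhere. Hierarchical tilings go back to Robinson \cite{Ro}, and we encode frequencies by the levels of a hierarchy as Hochman and Meyerovitch do in \cite{HM}. Kari and Papasoglu \cite{KP} made such a tiling deterministic in order to get a CAT(0) complex, and Lemma \ref{det} is a version of a theorem of Le Gloannec and Ollinger \cite{LO}. Lemma \ref{machine} uses Dekker's true stages \cite{De}; it plays the role of Sapir's appendix to \cite{O2}. For the standard facts on CAT(0) complexes we refer to \cite{BH}.

\section{The machine and the triangle $\Delta$}

We may assume that $\Phi(x)\ge x$. Fix a strictly increasing recursive function $E$ with $E(0)\ge2$ and $2^{E(m)}\ge\Phi(4^{36m})^4$. Our Turing machine has cells $0,1,2,\dots$ and starts at cell $0$ of a blank tape. The content of a cell includes the state if the head is there.

\begin{lemma}\label{machine}
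There is a deterministic machine whose cell $0$ shows two special contents, start and stop, alternately, exactly at the times $J_i-1-n_i$ and $J_i-1$ $(i=1,2,\dots)$, such that:

(a) the set $\{n_1,n_2,\dots\}$ is not recursive;

(b) for infinitely many $i$ we have $n_k\ge E(J_i)$ for all $k>i$;

(c) all $J_i$ are even and greater than $10$; at time $J_i-1$ the contents of cells $0,1$ do not depend on $i$, and the cells with numbers $\ge J_i-2$ are blank.
\end{lemma}

\begin{proof}
From a program for a sequence of even numbers $n_i\ge18$ one effectively obtains a machine that does the following for $i=1,2,\dots$. It computes $n_i$, places a marker, and waits long enough to secure (c). Then it shows start, walks to the marker and back in exactly $n_i$ steps, and shows stop. By Kleene's recursion theorem we may define $n_i$ in terms of $J_1,\dots,J_{i-1}$.

Let $e_1,e_2,\dots$ be an injective recursive enumeration of a non-recursive set of positive integers, and put $e_0=J_0=0$. Let $i'$ be the largest index below $i$ with $e_{i'}<e_i$, and set $n_i=2^{e_i}3^{E(J_{i'})}$.

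Call $i$ \emph{true} if $e_k>e_i$ for all $k>i$. There are infinitely many true indices. If $i$ is true, then $k'\ge i$ for all $k>i$, which gives (b). The next true index is the $k>i$ with the least $e_k$, and it has $k'=i$. So this $e_k$ is the least $e$ for which $2^e3^{E(J_i)}$ occurs among the $n_j$. If (a) failed, we could list the true indices. This would decide the enumerated set, because for true $i$ its elements not exceeding $e_i$ are among $e_1,\dots,e_i$.
\end{proof}

Let $\nu$ be the $2$-adic valuation. For every integer $z\ge1$, with $s=2^{\nu(z)}$, draw the following segments in the plane:
\begin{itemize}
\item a solid \emph{row} from $(z,z)$ to $(z+s,z)$, a solid \emph{column} from $(z,z)$ to $(z,z-s)$, and a \emph{slant} from $(z,z)$ to $(z+s,z-s)$, all labelled by $z/s \bmod 4$;
\item a \emph{dashed} segment from $(z,z-s)$ to $(z,z-2s)$.
\end{itemize}

\begin{lemma}\label{det}
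There is a colouring $\lambda$ of the positive lattice points by finitely many colours with the following properties. The colour of $p$ determines the drawing in the four unit squares at $p$, and whether $p$ is on the diagonal. The colours of any three vertices of a unit square determine the colour of the fourth.
\end{lemma}

\begin{proof}
For $p=(x,y)\in\mathbb Z^2$, let $\beta(p)$ record the drawing in the closed unit square with lower left corner $p$, the residue of $p$ modulo $4$, which of $\nu(x),\nu(y)$ is larger (if any), and the value $x-y$ when $|x-y|\le2$. The segments of $2z$ are those of $z$ doubled, and the segments of odd numbers form a periodic pattern along the diagonal. Hence $\beta(p)$ determines $\beta(2p+e)$ for $e\in\{0,1\}^2$. Put $\tau(p)=(\beta(p-e))_{e\in\{0,1\}^2}$. Then $\tau(p)$ determines $\tau(2p+e)$ for $e\in\{-1,0,1\}^2$.

A dyadic square $Q$ of side $s\ge2$ shares one vertex $q$ with its parent. The \emph{tag} of $Q$ consists of $\tau(q/2s)$ and the position of $Q$ in its parent. It determines the tags of the children of $Q$, and the tags of the other squares of side $s$ at $q$. Every unit edge at a positive lattice point lies on a midline of a unique dyadic square, and we give it the tag of that square. Let $\lambda(p)$ consist of $\tau(p)$ and the tags of the four edges at $p$.

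Suppose we know the colours of the vertices of a unit square other than $p$. Then we know the tags of its sides. One of them is the tag of a square of side $2$ containing $p$. It determines $\tau$ on $q+\{-3,\dots,3\}^2$, and so it determines $\tau(p)$.

It remains to find the tags of the other two edges at $p=(x,y)$. If $\nu(x)=\nu(y)$, then all four edges have the same tag. Let $\nu(x)>\nu(y)$, the other case being symmetric. The two vertical edges have the same tag, and the horizontal ones belong to adjacent squares of equal size. If these squares are siblings, the vertical edges carry the tag of their parent. Otherwise the two squares have the same vertex $q$. In both cases the missing tag is determined.
\end{proof}

For each $i$ we now define a \emph{model word} $u(L)u(L+1)\dots u(2L)$, where $J=J_i$ and $L=4^J$. An integer $z\in(L,2L)$ is called a \emph{node}. It is the midpoint of the dyadic interval $I(z)=[z-2^{\nu(z)},z+2^{\nu(z)}]$, so the nodes form a binary tree. Two nodes are \emph{neighbours} if their intervals are adjacent and equally long. The dyadic intervals of length $2^J$ are the \emph{blocks}, numbered $0,\dots,2^J-1$ from the left. A node is \emph{high}, a \emph{root}, or \emph{low} if its interval is longer than, equal to, or shorter than a block.

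The letter $u(z)$ records the following data.
\begin{itemize}
\item The colours $\lambda(z,z)$, $\lambda(z+1,z)$, $\lambda(z,L)$, $\lambda(2L,z)$.
\item Whether $z$ is $L$, $2L$, high, a root, or low.
\item The \emph{mark} of $z$, which is the sign of $z-L-2^{n_i}$.
\end{itemize}
If $z$ lies $t\ge0$ levels below the root of block $k$, the letter also records:
\begin{itemize}
\item The parity of $k$; the \emph{bit}, which is the binary digit of $k$ of weight $2^t$; and the \emph{carry}, which is the product of the digits of smaller weight.
\item The contents of cells $m-1,m,m+1$ at time $t$, where $m$ is the number of initial right turns on the way from the root to $z$; also the parity of $m$, and whether $m=0$ and whether $m=t$.
\end{itemize}
All other letters have bit $0$. Thus block $k$ has exactly $k$ nodes with bit $1$, and every block contains the computation up to time $J-1$.

The first two and the last two letters of a model word do not depend on $i$. For the colours this follows from the self-similarity of the drawing, and for the other data from Lemma \ref{machine}(c). Let $\Gamma$ be the finite directed graph whose vertices are the letters and whose edges are the pairs of consecutive letters of model words. The first letter $\alpha$ and the last letter $\omega$ have degree one. The \emph{type} of an edge is the bit of its terminal vertex.

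The grid cuts the triangle $L\le y\le x\le2L$ into unit squares and half-squares. Colour its lattice points by $(\lambda(x,y),u(x),u(y))$. We call $u(x)$ the \emph{column letter} and $u(y)$ the \emph{row letter}. Take these model triangles for all $i$, and identify any two vertices, edges or cells that are translates of each other with the same colours. The result is a finite complex $\Delta$. By Lemma \ref{det} and the choice of the letters, it has the following properties.

\medskip
($\Delta$1) Two distinct cells never have a common corner, that is, the same pair of edges at a vertex.

($\Delta$2) The hypotenuse and the two legs are copies of $\Gamma$. They meet only at the three corners of $\Delta$, and each of these corners belongs to one cell.

($\Delta$3) At a vertex of the hypotenuse, horizontal edges go right and vertical edges go down. Every edge at such a vertex belongs to exactly one half-square.

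\section{Fillable words}

From now on a \emph{word} is a directed path $w$ in $\Gamma$, and $|w|$ is its number of edges. It is \emph{fillable} if the grid triangle of side $|w|$ can be coloured so that each cell is a cell of $\Delta$ and the hypotenuse reads $w$. This \emph{filling} $D_w$ is unique by ($\Delta$1), and subwords of fillable words are fillable. A fillable word is a \emph{prefix} if it starts at $\alpha$, a \emph{suffix} if it ends at $\omega$, and \emph{complete} if it is both. Model words are complete.

Once the letters of $w$ are numbered by consecutive integers, we call $z$ a node of $w$ if $I(z)$ lies in their range.

\begin{lemma}\label{dyadic}
The letters of a fillable word $w$ can be numbered so that the following holds.

(1) The letters at a parent and its left child, at a parent and its right child, at two neighbours, or at an odd node, occur in the same relation in some model word.

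(2) If $w$ is a prefix and $2^j\le|w|$, then its initial segment of length $2^j$ is a dyadic interval. For $j\ge1$, the letter at its midpoint occurs in a model word at a node of the form $L+2^{j'}$. The symmetric statement holds for suffixes.
\end{lemma}

\begin{proof}
The filling carries a drawing that obeys all local rules of the model drawing. A \emph{junction} is a point off the diagonal where a solid row meets a solid column. Solid segments and slants start only on the diagonal. Exactly one solid segment ends at each junction, and solid segments end nowhere else. A slant ends when it first meets a solid segment. This happens at a junction, and the column ends there if and only if the slant has label $1$.

We show by induction that, for a suitable numbering, $(x,y)$ is a junction whenever $y<x$ are consecutive multiples of $2^j$. This is clear for $j=0$. Assume it for $j$, and let $y<z<x$ be consecutive multiples. No row between $y$ and $z$ passes column $z$, and no column between $z$ and $x$ passes row $z$. Hence the slant of $z$ reaches $(x,y)$. If row $y$ passes $(z,y)$, it also reaches $(x,y)$. This point is then a junction, so column $x$ passes $(x,z)$. The converse is symmetric.

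Thus the multiples of $2^j$ are alternately short, with solid segments of length $2^j$, and long. Consecutive long ones form a junction. We shift the numbering by $2^j$, if necessary, so that the long ones are the multiples of $2^{j+1}$. We continue as long as two multiples remain.

It follows that the segments of each node have the same lengths and labels as in the model drawing. In the model, a row with label $1$ ends on the column of its parent, and a column with label $3$ ends on the row of its parent. A dashed segment continues a column until it meets a slant, and the coordinates of its end are neighbours. In the filling these three events occur at the points given by the corresponding pairs of nodes. Since the colour of a point includes both letters, (1) follows for pairs. An odd node is recognized by the fact that its column ends at once.

The row of $\alpha$ can end only on the column of $\omega$. So the first position of a prefix is long at every step with $2^j<|w|$, and the midpoints in (2) form junctions with it. This proves (2) for prefixes. The column of $\omega$ never ends, which gives (2) for suffixes.
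\end{proof}

Call $i$ \emph{good} if it satisfies Lemma \ref{machine}(b). For a good $i$ put
$$R=4^{J_i},\qquad D=\Phi(R^{36})^2 .$$
Then $4^{J_k}\le R$ for $k\le i$, and $2^{J_k}>2^{n_k}\ge D^2$ for $k>i$. Constants in $O(\cdot)$ will never depend on $i$, and $i$ is assumed to be large.

\begin{lemma}\label{words}
(1) For every complete word there is a $k$ such that the word has length $4^{J_k}$ and its unique letter with mark $0$ is at distance $2^{n_k}$ from $\alpha$.

(2) Let $i$ be good and let $w$ be fillable with $3R<|w|<D^2$. There is $\rho\in[0,1]$ such that every subword $w'$ has $\rho|w'|+O(|w|^{2/3})$ edges of type $1$. For a prefix we may take $\rho=0$, and for a suffix $\rho=1$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{dyadic} to a fillable word $w$. The nodes of one level are all high, all roots, or all low. Odd nodes are low, and on the way down from a high node one meets a root.

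For a node $z$ that is not high, let $N(z)$ be the number of nodes with bit $1$ in the interior of $I(z)$. All nodes there record the same block parity, so the bit is constant on each of their levels. These bits are the binary digits of $N(z)$.

Let $z'$ be the right neighbour of $z$. If the two block parities agree, then $N(z')=N(z)$. Otherwise compare, level by level, the nodes next to the common end of $I(z)$ and $I(z')$. The right bit is the sum modulo $2$ of the left bit and the left carry. The carry of a child is the product of the bit and the carry of its parent. At the odd node on the left this product is $0$. Hence $N(z')-N(z)$ is the carry of $z$. We conclude that
\begin{equation}\label{count}
N(z')-N(z)\in\{0,1\},\quad\text{and}\quad N(z')=N(z)+1\ \text{ for roots}.
\end{equation}

Consider a root whose interval has length $2^J$. By induction on $t$, the nodes $t$ levels below it record the true contents of the cells at time $t$. Indeed, the recorded information about $m$ passes correctly from parent to child, and the record of the parent determines the content of the child's cell $m$. The contents of cells $m\pm1$ are then forced by the neighbours; cell $t+1$ is blank. The leftmost odd node shows stop, so $J=J_k$ for some $k$. By (\ref{count}), $w$ has at most $2^J$ roots, and therefore $|w|\le3\cdot4^J$.

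(1) By Lemma \ref{dyadic}(2), a complete word is a single dyadic interval. The nodes of its leftmost branch have bit $0$. Those of its rightmost branch are high or have bit $1$. So the top node is high, and there are roots. The first root has $N=0$ and the last has $N=2^J-1$. By (\ref{count}), $|w|=4^J$ with $J=J_k$.

Along the word the marks are negative, then $0$ once, then positive. The column of a letter with mark $0$ ends on the row of $\alpha$, so this letter is on the leftmost branch. As in the model words, it shows start in cell $0$, and the nodes below it on this branch do not. It therefore corresponds to the time $J_k-1-n_k$, as claimed.

(2) The bounds on $|w|$ exclude roots, so all nodes are low. Take $j$ with $2^j\le|w|^{2/3}<2^{j+1}$. Up to two short end pieces, $w$ consists of $O(|w|^{1/3})$ dyadic intervals $I(z)$ of length $2^j$. Each has $N(z)+O(1)$ edges of type $1$, and by (\ref{count}) these numbers differ by $O(|w|^{1/3})$. So $\rho=N(z)/(2^j-1)$ works for any of these $z$. For a prefix take the first one, and for a suffix the last one.
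\end{proof}

The part of a complete word from $\alpha$ to the letter with mark $0$ is called a \emph{key}. By Lemma \ref{words}(1), the lengths of keys are exactly the numbers $2^{n_k}$.

\section{The complex $X$ and the hulls of its rims}

The \emph{slice} $P$ is built on the pattern of Figure \ref{fig}. The two lines $a_1o$ and $a_2o$ are its \emph{mirrors}; they meet at an angle of $30^\circ$. The pattern has nine faces: the curved right triangle $C$, two rectangles, and six right triangles with acute angles $30^\circ$ and $60^\circ$. The triangles $W_1,W_2$ are the \emph{wings}. They have right angles at $q$ and angles $30^\circ$ at the \emph{apexes} $a_1,a_2$. The six faces other than $C,W_1,W_2$ are \emph{inner}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.9]
\coordinate[label=left:$a_1$] (a1) at (0,0);
\coordinate[label=above:$a_2$] (a2) at (1,1);
\coordinate[label=above left:$q$] (q) at (1,0);
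\coordinate[label=below left:$b_1$] (b1) at (1,-0.577);
\coordinate[label=above right:$b_2$] (b2) at (1.577,0);
\coordinate[label=above left:$q'$] (q1) at (1.577,-0.577);
\coordinate[label=below left:$f_1$] (f1) at (1.433,-0.827);
\coordinate[label=above right:$f_2$] (f2) at (1.827,-0.433);
\coordinate[label=above right:$q''$] (q2) at (2.077,-0.866);
\coordinate[label=below left:$f_3$] (f3) at (1.933,-1.116);
\coordinate[label=below right:$o$] (o) at (2.366,-1.366);
\draw[very thick] (a1) to[out=60,in=210] (a2);
\draw (a1)--(o)--(a2) (a1)--(b2)--(q1)--(b1)--(a2);
\draw (f1)--(q1)--(f2) (q1)--(q2)--(f3);
\node at (0.62,0.35) {$C$};
\node at (0.72,-0.18) {$W_1$};
\node at (1.19,0.3) {$W_2$};
\end{tikzpicture}
\caption{The slice. The segments $q'f_1$, $q'f_2$, $q''f_3$ are perpendicular to the mirrors, and $q'q''$ is parallel to $a_1o$.}\label{fig}
\end{figure}

Replace each triangle by a copy of $\Delta$, each rectangle by $\Gamma\times\Gamma$, and each side of a face by $\Gamma$. In $C$ the hypotenuse runs from $a_1$ to $a_2$. A horizontal edge of $C$ has length $1$ or $\sqrt3$, and a vertical edge has length $\sqrt3$ or $1$, according as the corresponding edge of $\Gamma$ has type $0$ or $1$. So the edges of the hypotenuse have slope $60^\circ$ for type $0$ and $30^\circ$ for type $1$.

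In every other triangle we make all half-squares similar to the face. Then the orientation and the edge lengths of one side determine those of the other two. Opposite sides of a rectangle have equal orientations and lengths. In this way these data propagate from $C$ along the two chains
$$a_1q,\ qb_1,\ b_2q',\ q'f_2,\ q'q''\qquad\text{and}\qquad qa_2,\ qb_2,\ b_1q',\ q'f_1,\ q''f_3 .$$
Every interior side occurs once in these lists, so the gluing is consistent.

Glue $16$ slices cyclically around $o$, each being the reflection of the previous one. The mirrors become graphs $M_k$, $k\in\mathbb Z/16$, where $M_0$ starts at a copy $a^*$ of $a_1$. From the two wings adjacent to $M_0$, delete every open cell, edge or vertex that involves a column letter with negative mark, except those on the legs $a_1q$. The result is the complex $X$. These two wings, the apex $a^*$ and the mirror $M_0$ are called \emph{special}; $a^*$ no longer belongs to $M_0$. The \emph{rim} of $X$ is the union of the hypotenuses of the $16$ faces $C$.

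There are two Lipschitz maps $\xi_1,\xi_2$ from a slice to $\Gamma$. The first is given by the column letter on $C\cup W_1$ and equals $\omega$ elsewhere. The second is given by the row letter on $C\cup W_2$ and equals $\alpha$ elsewhere. Both are the identity on the rim, and on each mirror one of them is constant. The points of $C\cup W_1$ with a given column letter form a graph of vertical edges. The components of its preimage in the universal cover $\tX$ are \emph{vertical lines}. \emph{Horizontal lines} are defined in the same way from $C\cup W_2$. The lines over $a_2qb_1$ and $a_1qb_2$ are called \emph{borders}.

The components of the preimages in $\tX$ of a slice, a mirror and the rim are called \emph{chambers}, \emph{spokes} and \emph{rims}. The lifts of $o$ are \emph{hubs}. A \emph{wall} is a component of the preimage of some $M_k\cup M_{k+8}$, or a single lift of $a^*$.

\begin{lemma}\label{npc}
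The complex $\tX$ is CAT(0). Chambers, spokes, walls and lines are convex. If a geodesic leaves a chamber $S$ at a point $z$, then there is a wall $A\ni z$, equal to $\{z\}$ or containing a spoke of $S$, such that the rest of the geodesic lies strictly on the side of $A$ opposite to $S$.
\end{lemma}

\begin{proof}
We check the links before the deletion, which only increases distances in them. In one face, the right-angled corners at a vertex form a simple bipartite graph, by ($\Delta$1). By ($\Delta$3), the acute corners are pendant edges of the link. So the link has no cycle shorter than $2\pi$. Any two directions of a leg are at distance at least $\pi$, and so are any two directions of a hypotenuse outside $C$. Gluing faces along their sides therefore creates no short cycles. At the vertices of the pattern the links are circles of length $2\pi$, except for arcs at the apexes and a circle of length $8\pi/3$ at $o$. Thus $\tX$ is CAT(0). The same description shows that the listed subcomplexes are locally convex, hence convex.

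Walls are locally two-sided and $\tX$ is simply connected. So each wall has two sides, and each chamber lies on one of them. A direction at $z$ that leaves $S$ points strictly beyond a wall of the stated kind. For a hub this holds because, if $S$ lies between $M_k$ and $M_{k+1}$, the open arcs beyond the two corresponding walls cover the rest of the link. By convexity the geodesic does not return to this wall.
\end{proof}

Next we define an infinite complex $Y_0$ with a map to $X$, face by face.
\begin{itemize}
\item Over a face $C$, take the triangles $D_w$ for all fillable words $w$. For every occurrence of $w'$ in $w$, identify $D_{w'}$ with the corresponding subtriangle of $D_w$. The vertices of this complex are the right-angle vertices of the $D_w$, one for each $w$.
\item Over a wing $W_1$ (or $W_2$), take the $D_w$ for all prefixes (suffixes) $w$, identified only along initial (terminal) subtriangles. The leg next to $C$ and the hypotenuse are both copies of the tree of prefixes (suffixes).
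\item Over a special wing, keep only the closures of $D_w\setminus D_p$, where $p$ is a key and $w$ is a prefix extending $p$. We get one piece for each key $p$. The vertical side of $D_p$ is the \emph{side of the hole}.
\item Over an inner face, take one planar triangle or rectangle for each complete word.
\end{itemize}
These pieces are glued along corresponding sides. We use the word wing also for the connected pieces over the wings, and for their lifts. The nine faces belonging to a complete word form a planar \emph{petal}. Its $16$ petals form a disc with one hole next to $a^*$.

\begin{lemma}\label{hull}
Every rim $K$ lies in a convex subcomplex $Y=Y(K)$ of $\tX$ that is a copy of the universal cover of $Y_0$. Moreover:

(1) $Y$ meets no other rim. If a chamber $S$ meets $Y$, then $K\cap S$ is a tree, and the lifts of $\xi_1,\xi_2$ map it isomorphically onto the universal cover of $\Gamma$.

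(2) If a convex subgraph $A$ of $\tX$ meets $Y$, then the nearest point projection satisfies $\pr_Y(A)\subset A$. In particular, if two such subgraphs have exactly one common point, then it lies in $Y$.
\end{lemma}

\begin{proof}
The map $Y_0\to X$ is locally injective, since edges carry their letters. We claim that, at each vertex of $Y_0$, a corner of $X$ belongs to $Y_0$ if both of its edges do, or if it is acute and one of its edges does. This can be checked in each face separately. For acute corners it follows from ($\Delta$3).

Consider the vertex over $C$ belonging to $w$. Its edges going left and up delete the last and the first edge of $w$. Its edges going right and down correspond to fillable extensions $we$ and $e'w$. A cell of $\Delta$ spanned by the last two completes a filling of $e'we$, so it belongs to $Y_0$. Every other pair of a horizontal and a vertical edge of $Y_0$ at a vertex, in this or any other face, already spans a cell of $Y_0$. By ($\Delta$1) it spans no other cell. This proves the claim.

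Consequently, every edge of $X$ outside $Y_0$ makes an angle at least $\pi/2$ with $Y_0$. Also, a path in a link that leaves the link of $Y_0$ and returns without backtracking has length at least $\pi$. So $Y_0\to X$ is a local isometry, and its universal cover embeds as a convex set \cite[II.4.14]{BH}.

For (2), let $z\in A\setminus Y$, and let $v$ be the point of $A\cap Y$ nearest to $z$. The segment $[v,z]$ starts along an edge outside $Y$. Hence it makes an angle at least $\pi/2$ with $Y$, and $v=\pr_Y(z)$.

For (1), add the cells in order of increasing $|w|$. We see that the piece over $C$ deformation retracts to the rim, and a wing retracts to its leg. The inner faces of a petal form a disc attached along an arc. So the part of $Y_0$ over a slice retracts to the rim. Since $Y\cap S$ is connected, the preimage of the rim in it is connected too. The maps $\xi_j$ are the identity on the rim, so their lifts are isomorphisms on this preimage.

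In the same way, two ordinary wings with a common mirror retract to the union of their legs. The two special wings of a key retract to their legs together with one arc, formed by the two sides of the hole. This arc is homotopic into the rim across the $16$ petals of a complete word with that key. Hence the fundamental group of the rim maps onto $\pi_1(Y_0)$. The preimage of the rim in $Y$ is therefore connected, and so it equals $K$.
\end{proof}

\section{Rims at good scales}

Fix a large good $i$, with the corresponding $R$ and $D$. Every vertex $v$ of $Y=Y(K)$ has a word. Over $C$ it is the word to which $v$ belongs. In a wing it is the shortest $w$ with $v\in D_w$, and in an inner face it is the complete word. The length $h(v)$ of this word is the \emph{depth} of $v$. The depth of any other point is that of a nearest vertex of $Y$.

The depth vanishes at the vertices of $K$ and changes by at most $1$ along an edge. If $v$ lies in a chamber $S$, then its distance from $K\cap S$ is $O(h(v))$. By Lemma \ref{words}(1), a vertex of depth less than $D^2$ can lie in an inner face or in a special wing only if the corresponding complete words have length at most $R$.

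\begin{lemma}\label{convex}
Let $x,y\in K$ and $d(x,y)\le t$, where $R^2\le t\le D$. Then all points of $[x,y]$ have depth $O(t^{8/9})$.
\end{lemma}

\begin{proof}
Put $H=t^{8/9}$ and $\eta=t^{2/3}\ge R$. All depths below are $O(t)$, hence less than $D^2$. Let $v$ be a vertex with word $w$, $|w|\ge H$. We define its \emph{sheet}. If $v$ lies over $C$, the sheet is the copy of $D_w$ with right-angle vertex $v$. Otherwise $v$ lies in a wing. Then the sheet consists of $D_w$ in this wing, the adjacent $D_w$ over $C$, and their mirror images. In special wings a tip of size $O(R)$ is missing.

A sheet is a planar region immersed in $Y$. We call its part on $K$ the \emph{base}. By Lemma \ref{words}(2), the base is within $O(\eta)$ of a straight segment. For a wing this uses $\rho=0$ or $\rho=1$, since the angles at the apex are then $60^\circ$, $30^\circ$, $30^\circ$, $60^\circ$. So, up to $O(\eta)$, the sheet is a triangle with base angles between $30^\circ$ and $60^\circ$. Let $g(v)$ be the planar distance from $v$ to the line through the ends of the base. The ratio $g(v)/h(v)$ lies between two positive constants. Put $g(v)=0$ if $h(v)<H$.

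We claim that there is a constant $c>0$ with the following property. If $h(v_0)\ge2H$, then for some geodesic segment $\sigma$,
\begin{equation}\label{local}
g(v)=d(v,\sigma)+O(\eta)\quad\text{for all vertices $v\in Y$ with } d(v,v_0)\le cH.
\end{equation}
These vertices are joined to $v_0$ by edge paths in $Y$ of length $O(cH)$. At each step the word changes by at most one letter at an end. There are two cases.

Suppose that one of the paths contains a vertex over $C$. For small $c$, none of the paths reaches a mirror. Delete $O(cH)$ letters from both ends of the word of this vertex. The triangle $\Sigma$ of the remaining word is contained in the sheets of all our vertices, and these vertices are within $O(cH)$ of its right-angle vertex.

Otherwise all the paths lie in two wings with a common spoke. The words have a common prefix or suffix of length $h(v_0)-O(cH)$, and all the sheets contain its sheet $\Sigma$.

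In both cases let $\sigma$ be the segment across $\Sigma$ parallel to the line of its base, at a distance that is a large multiple of $\eta$. For small $c$, the perpendicular from $v$ to $\sigma$ in the sheet of $v$ ends at an interior point of $\sigma$. The link of an interior point of a sheet is a circle of length $2\pi$, so it embeds isometrically in the link of $\tX$. Hence $\sigma$ and the perpendicular are geodesics of $\tX$ meeting at a right angle. The length of the perpendicular is thus $d(v,\sigma)$, and (\ref{local}) follows.

Parametrize $[x,y]$ by arc length $s$, and let $v(s)$ be a nearest vertex of $Y$. Put $F(s)=g(v(s))+\mu s^2$, where $\mu$ is a large constant multiple of $\eta/H^2$. Choose $s$ with $F(s)>\sup F-1$. If $h(v(s))\ge2H$, then for small $c$ both $s\pm cH/2$ are in the parameter interval. By (\ref{local}) and the convexity of $d(\cdot,\sigma)$, the mean of $F$ at these two points is at least
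$$F(s)+\mu c^2H^2/4-O(\eta)>F(s)+1,$$
a contradiction. So $h(v(s))<2H$ and $\sup F=O(H+\eta t^2/H^2)=O(H)$.
\end{proof}

\begin{lemma}\label{lens}
Under the same assumptions, $[x,y]$ and some path in $K$ bound a disc of area $O(R^2t^{17/9})$.
\end{lemma}

\begin{proof}
We assign a \emph{foot} in $K$ to each vertex of $Y$. For a vertex over $C$, it is the midpoint of its word, read in $K$. Consider a vertex of a wing that has word $w$ and is $z$ edges away from the leg next to $C$. Its foot is the point of $w$ that is $(|w|-z)/2$ edges away from the apex. For a vertex of an inner face, take any point of $K$ on its petal.

At depths below $D^2$, the feet of equal or adjacent vertices are joined in $K$ by paths of length $O(R)$. Indeed, the bound is $O(1)$ except at inner faces and special spokes. There one goes along the rim of the $16$ petals of a complete word of length at most $R$.

Cut $[x,y]$ into $O(t/H)$ pieces of length at most $H=t^{8/9}$. By Lemma \ref{convex}, each division point is within $O(H)$ of the foot of a nearest vertex. Consecutive feet are joined in $K$ by paths of length $O(RH)$. We get $O(t/H)$ loops of length $O(RH)$ in a CAT(0) space, and each bounds area $O(R^2H^2)$.
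\end{proof}

In the rest of this section, $K\ne K'$ are rims, $Y=Y(K)$ and $Y'=Y(K')$. By Lemma \ref{hull}(1), $Y$ and $Y'$ have no common apex.

\begin{lemma}\label{spokes}
(1) No spoke contains two hubs of $Y\cap Y'$.

(2) Let $e\ne e'$ be spokes of a chamber $S$, and suppose that each of their walls meets both $Y$ and $Y'$. Then $e\cap e'$ is a hub of $Y\cap Y'$.
\end{lemma}

\begin{proof}
(1) The segment between two such hubs would begin with a whole side of a face of a petal, both in $Y$ and in $Y'$. This side spells the complete word, so it determines the petal. Then $Y$ and $Y'$ would have a common apex.

(2) If $e$ meets $e'$, apply Lemma \ref{hull}(2) to the two walls. Assume that $e\cap e'=\emptyset$. Glue the two walls to $S$ along $e$ and $e'$. The resulting space maps to $\tX$ by a local isometry, since at a hub the opposite spoke makes an angle of $210^\circ$ with $S$. So it embeds as a convex set, and every geodesic between the walls meets $e$ and $e'$. Hence $Y$ and $Y'$ meet both spokes.

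The connected set $e\cap Y'$ adjoins exactly one wing of $Y'\cap S$. Let $a(e)$ be the apex belonging to this wing, and $\ell(e)$ the border of $S$ through it. If $e$ is special, let $\sigma(e)$ be the side of the hole, which joins $\ell(e)$ to $e$. Otherwise let $\sigma(e)=\{a(e)\}$. Use the same notation for $e'$.

It suffices to prove that $\sigma(e')\subset Y$. Indeed, in the special case this segment is then a side of a hole in $Y$ too, and it spells the key. So in both cases $a(e')\in Y$, a contradiction. We use the following consequence of Lemma \ref{hull}(2): if two convex subgraphs meet $Y$ and are joined by a unique shortest segment, then this segment lies in $Y$.

Suppose first that $a(e)=a(e')$. Then both spokes are special, with different keys. The segment $\sigma(e)$, a path in $\ell(e)$ and the segment $\sigma(e')$ form a geodesic, because the wing has no cells along a key. It meets $e$ and $e'$ at angles at least $120^\circ$. So it is the unique shortest segment between them, and $\sigma(e')\subset Y$.

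Now let $a(e)\ne a(e')$. If the spokes lie over different mirrors, name them so that $a(e')$ is a lift of $a_2$; then $e'$ is not special. Put $\ell=\ell(e')$. If $e$ met $\ell$, it would meet $\ell\cap Y'$, by Lemma \ref{hull}(2). But $\ell\cap Y'$ is a tree of prefixes or suffixes, with a side $qb_j$ attached for each petal with apex $a(e')$. So $e$ would pass through the vertex $b_j$ of such a petal. The spokes would then lie over different mirrors, and both would contain the hub of this petal.

Thus $e$ misses $\ell$ and lies on the same side of it in $S$ as $a(e)$. This is the side of $K'\cap S$, whereas $e'$ lies on the other closed side. Hence $Y$ meets $\ell$. Finally, $\sigma(e')$ is the unique shortest segment from $\ell$ to $e'$: it is either their common point, or it meets them at angles at least $90^\circ$ and $120^\circ$. Again $\sigma(e')\subset Y$.
\end{proof}

\begin{lemma}\label{few}
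For $x,y\in Y$, the geodesic $\gamma=[\pr_{Y'}(x),\pr_{Y'}(y)]$ is a union of at most $200$ segments, each lying in a chamber.
\end{lemma}

\begin{proof}
Every wall $A$ that strictly separates the ends of $\gamma$ meets $Y$. Otherwise $Y$ lies on one side of $A$, and $\pr_{Y'}(x)$, say, on the other. Then $[x,\pr_{Y'}(x)]$ meets $A$, and Lemma \ref{hull}(2) gives $\pr_{Y'}(x)\in A$, which is false.

If $\gamma$ passes through a hub, its two directions there are at least $\pi$ apart. So at least two walls through the hub strictly separate its ends, and the hub lies in $Y$ by Lemma \ref{hull}(2).

Let $S_1$ be a chamber containing an initial segment of $\gamma$, and let $z_1$ be the last point of $\gamma$ in $S_1$. Let $S_2$ contain the next segment, and so on. These chambers are distinct, and so are the walls $A_j\ni z_j$ given by Lemma \ref{npc}. At most $8$ of these walls contain the initial point of $\gamma$. Call the other indices $j$ regular. For regular $j$, the wall $A_j$ meets $Y$ and $Y'$; in particular it is not an apex.

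Let $j-1$ and $j$ be regular. Then $z_{j-1}$ and $z_j$ lie on two distinct spokes of $S_j$ whose walls meet $Y$ and $Y'$. Indeed, if one of these points is a hub, we may use either spoke through it. If neither is a hub, a common spoke would lie in $S_{j-1}$, contrary to the choice of $z_{j-1}$. By Lemma \ref{spokes}(2), the two spokes meet at a hub $o_j\in Y\cap Y'$.

If $j+1$ is also regular, then Lemma \ref{spokes}(1), applied to the spokes through $z_j$, gives $o_j=o_{j+1}$. A hub lies in $16$ chambers, so there are at most $17$ consecutive regular indices. The number of indices is at most $8+9\cdot17$.
\end{proof}

\begin{lemma}\label{diverge}
There is a constant $c_0\in(0,1/4)$ with the following property. If $x,y\in K$, $x',y'\in K'$ and $t=d(x',y')\in[R^2,D]$, then $\max\{d(x,x'),d(y,y')\}>c_0t$.
\end{lemma}

\begin{proof}
Assume the contrary, and put $\eta=c_0t+t^{8/9}$. We will get a contradiction when $\eta/t$ is small enough.

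Parametrize the geodesics $[\pr_{Y'}(x),\pr_{Y'}(y)]$ and $[\pr_Y(x'),\pr_Y(y')]$ affinely by $[0,1]$. Both stay within $c_0t$ of the corresponding points of $[x',y']$. By Lemma \ref{few}, on some parameter interval of length $1/400$ they lie in chambers $S'$ and $S$, respectively. By Lemma \ref{convex}, the first has depth $O(\eta)$ in $Y'$. So there are points $u',v'$ of the tree $T=K'\cap S'$ and points $u,v\in Y\cap S$ with
$$d(u,u')+d(v,v')=O(\eta),\qquad d(u',v')\ge t/400-O(\eta).$$

Let $S\ne S'$. By Lemma \ref{npc}, these chambers are separated by a wall that is a point or contains a spoke $e$ of $S'$. Both $u'$ and $v'$ are within $O(\eta)$ of this wall. This is impossible for a point. In the second case they are within $O(\eta)$ of $e$, because geodesics from $S'$ to the wall meet $e$. But the lift of some $\xi_j$ is constant on $e$ and is an isomorphism on $T$. Hence $d(u',v')=O(\eta)$, a contradiction.

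Let $S=S'$, and let $z$ be a vertex in the middle of the path from $u'$ to $v'$ in $T$. This path meets the vertical line through $z$ only at $z$, and its two edges at $z$ have different images under the lift of $\xi_1$. Since $S$ is simply connected, the line separates $u'$ from $v'$ in $S$. It misses $[u',u]$ and $[v,v']$, because $\xi_1$ is Lipschitz. So it meets $[u,v]\subset Y$. The same holds for the horizontal line through $z$. By Lemma \ref{hull}(2) we get $z\in Y$, contrary to Lemma \ref{hull}(1).
\end{proof}

\section{Areas of loops in the double}

Glue two copies of $X$ along the rim. Let $G$ be the fundamental group of this finite complex and $Z$ its universal cover. Then $Z$ is a tree of copies of $\tX$ glued along rims. Folding the double onto $X$ shows that each copy is isometrically embedded.

We need Reshetnyak's majorization theorem \cite{Re}. For every closed rectifiable curve in a CAT(0) space, there is a $1$-Lipschitz map of a convex plane region (possibly degenerate) to the space that takes its boundary onto the curve, preserving arc length. Geodesic arcs of the curve then correspond to straight sides of the region.

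\begin{lemma}\label{area}
If $i$ is a large good index and $R^{36}\le r\le D$, then $\delta_Z(r)\le r^2/4\pi+O(r^{35/18})$.
\end{lemma}

\begin{proof}
Take a loop of length at most $r$. Cut it into $O(r)$ arcs of length at most $1$ and replace them by geodesics. Since $Z$ is simply connected and cocompact, this costs area $O(r)$. So we may assume that the loop consists of $O(r)$ segments, each in a cell.

Fix a copy of $\tX$ containing the base point. The \emph{far side} of a rim is its open side in $Z$ not containing this copy. An \emph{excursion} is a maximal open arc of the loop in the far side of some rim. There are $O(r)$ excursions, and any two are nested or disjoint.

The ends of an excursion are joined by a geodesic in each of the two copies of $\tX$ adjacent to its rim. These two \emph{chords} are mirror images of each other. In each excursion, replace the maximal smaller excursions by their near chords, and close it up with its own far chord. Treat the whole loop in the same way. We get closed curves, each in one copy of $\tX$. To fill the loop it is enough to fill these curves and the bigons formed by the pairs of chords.

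Majorize each curve by a convex plane region. Place the regions in the plane, all positively oriented, so that the two sides corresponding to each pair of chords coincide. This is possible because they are attached to each other in the pattern of a tree. The remaining sides form a closed plane curve of length at most $r$, whose algebraic area is the sum of the areas of the regions. By the plane isoperimetric inequality this sum is at most $r^2/4\pi$.

Next we count the excursions whose chords have length between $t$ and $2t$, where $2R^2\le t\le r$. Starting at the base point, divide the loop into $O(r/t)$ arcs of length at most $c_0t/2$. Each of our excursions joins two non-adjacent arcs. Suppose that some other excursion joins the same two arcs. All excursions joining them are nested, so we can choose two consecutive ones. They belong to distinct rims of one copy of $\tX$, and their chords have length between $t/2$ and $r$. This contradicts Lemma \ref{diverge}. So our excursions are the edges of a simple planar graph with $O(r/t)$ vertices, and there are $O(r/t)$ of them.

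By Lemma \ref{lens}, applied in both copies with the same path in the rim, each of their bigons has area $O(R^2t^{17/9})$. Summing over dyadic values of $t$ gives $O(R^2r^{17/9})$. The $O(r)$ bigons with chords shorter than $2R^2$ contribute $O(rR^6)$. Since $R\le r^{1/36}$, both terms are $O(r^{35/18})$.
\end{proof}

\section{Proof of Theorem \ref{main}}

(1) Let $\Lambda$ be the image of the fundamental group of the rim in $\pi_1(X,a^*)$. Then $G$ is the amalgam of two copies of $\pi_1(X,a^*)$ over $\Lambda$. An element of $\pi_1(X,a^*)$ lies in $\Lambda$ if and only if its two copies are equal in $G$. So a solution of the word problem in $G$ would decide membership in $\Lambda$.

For $m\ge1$, consider the loops at $a^*$ of the following form. The loop follows a directed path of $m$ edges in the leg of a special wing, up to a letter with mark $0$. It then follows $m$ ascending vertical edges of the wing to $M_0$, and returns along the mirror image. For each $m$ these loops form a finite computable list.

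Each of these paths is locally geodesic. At the two turns on the legs the angle is at least $3\pi/2$, because of the deleted cells. On the mirror it is at least $4\pi/3$. If such a loop represents an element of $\Lambda$, then its lift is a geodesic with both ends in one rim $K$, and so it lies in $Y(K)$. Its vertical part is then a side of a hole, and $m$ is the length of a key.

Conversely, the loop around the hole of a key is homotopic into the rim across $16$ petals. Hence the list for $m$ contains an element of $\Lambda$ if and only if $m=2^{n_k}$ for some $k$. By Lemma \ref{machine}(a), the word problem of $G$ is undecidable.

(2) Put $d_i=4^{36J_i}$, where $i$ runs over the large good indices. By Lemma \ref{area}, the required inequality holds even on the intervals $[d_i,\Phi(d_i)^2]$.

(3) A null-homotopic word of length at most $n$ gives an edge loop of length $O(n)$ in $Z$. A Lipschitz filling can be deformed to a van Kampen diagram whose number of cells is bounded linearly in its area and boundary length; see \cite[Section 5]{Br}. So (3) follows from the inequality on $[d_i,\Phi(d_i)^2]$.

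(4) We use the following theorem of Wenger \cite[Section 7]{W2}. Let $Z_i$ be proper geodesic spaces such that
$$\delta_{Z_i}(r)\le\frac{1+\varepsilon_i}{4\pi}\,r^2+\varepsilon_i\qquad\text{for }0<r<r_0,$$
where $\varepsilon_i\to0$. Then, in every ultralimit of the $Z_i$, all geodesic triangles of perimeter less than $r_0$ satisfy the CAT(0) inequality.

Let $Z_i$ be $Z$ with its metric divided by $d_i^{3/2}$. The inequality of (2) holds on $[d_i,d_i^2]$, and shorter loops have filling area $O(d_i^2)=o(d_i^3)$. So the hypothesis holds for every fixed $r_0$ and all large $i$. Every ultralimit of the $Z_i$ is therefore CAT(0), and the proof is complete. \qed

\end{document}
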